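\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\TT{\mathcal T}

\title{A short count of tight contact structures on a solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang found the number of tight contact structures on a solid torus with an arbitrary dividing set on its boundary. We give a short proof of their formula that uses only standard facts about bypasses and the classification for two dividing curves. Each tight structure determines a chord diagram, and every diagram arises from the same number of structures. This accounts for both factors of the formula.
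\end{abstract}

\maketitle

\section{Introduction}
Many classification results in $3$-dimensional contact geometry are proved by cutting a manifold along convex surfaces into balls and solid tori. The ball was settled by Eliashberg \cite{El}. For the solid torus $M=S^1\times D^2$, the answer depends on the dividing set $\Gamma\subset\partial M$. We say that $\Gamma$ has type $(n,-p,q)$ if it consists of $2n$ parallel curves, each winding $-p$ times in the longitudinal direction and $q$ times in the meridional direction. After twisting along a meridian disk, every dividing set that bounds a tight structure has such a type with $0<q\le p$ and $\gcd(p,q)=1$. The earlier results are these:
\begin{itemize}
\item The case $n=1$ is due to Giroux \cite{Gi2} and Honda \cite{H1}.
\item The case $p=q=1$ is due to Honda \cite{H2}.
\item Honda \cite{H4} gave an algorithm for all handlebodies. Melder's thesis \cite{Me} applies it to the solid torus.
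\item Li and Zhang \cite{LZ} obtained a closed formula for all $(n,-p,q)$.
\end{itemize}

To state the formula for $(p,q)\ne(1,1)$, expand
\[-\frac pq=[r_0,\dots,r_k]=r_0-\frac1{r_1-\frac1{\dots-\frac1{r_k}}}\]
with integers $r_i\le-2$, and put
\[r=|r_k|\prod_{i<k}|r_i+1|,\qquad s=\prod_{i\le k}|r_i+1|.\]
For $(p,q)=(1,1)$, put $r=s=1$.

\begin{theorem}[Li and Zhang \cite{LZ}]\label{thm:main}
Let $n\ge1$, $0<q\le p$ and $\gcd(p,q)=1$. Up to isotopy, the number of tight contact structures on $M$ whose boundary is convex with a given dividing set of type $(n,-p,q)$ is
\[N(n,-p,q)=C_n\big((r-s)n+s\big),\qquad\text{where } C_n=\frac1{n+1}\binom{2n}n.\]
\end{theorem}

The proof in \cite{LZ} sorts the structures by the bypasses they contain. It passes to finite covers to make these bypasses disjoint, uses sutured instanton homology to control the last bypass, and solves the resulting inclusion--exclusion recurrence with a generating function. We also induct by removing bypasses, but we need none of these three steps, nor the case $p=q=1$. Disjointness comes from moving a meridian disk continuously, and the last bypass is read off from the case $n=1$. We then assign to each tight structure one of the $C_n$ noncrossing chord diagrams. The diagram with one chord carries $r$ structures, and each further chord adds exactly $r-s$.

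Several ideas are borrowed. Both statements of Lemma~\ref{lem:remove} appear in \cite[Section 3]{LZ}, as does the device of two bypasses that make each other trivial; we include a full proof. Moving a disk in small steps goes back to Colin's discretization of isotopies \cite{Co} and Honda's state traversal \cite{H4}. The chord diagram plays the role of Honda's disk-equivalence class of a nonrotative outer layer \cite{H3}, although we use no result of that paper.

\medskip
{\bf Organization of the paper.} Section~\ref{sec:prelim} lists the facts that we quote. Section~\ref{sec:bypass} describes how the bypasses of a tight solid torus interact. Section~\ref{sec:proof} constructs the chord diagram and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Contact structures and convex surfaces}
Contact structures are positive and cooriented, and a dividing set comes with the signs of its complementary regions. Let $\TT(\Gamma)$ be the set of isotopy classes of tight structures on $M$ with convex boundary divided by $\Gamma$. By Giroux flexibility \cite{Gi1,H1}, this set is the same whether or not we fix a characteristic foliation adapted to $\Gamma$. We use Legendrian realization \cite{H1} for arcs and meridians without further comment.

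An isotopy from $\Gamma$ to $\Gamma'$ identifies $\TT(\Gamma)$ with $\TT(\Gamma')$, and the identification depends only on how the components are matched. Indeed, suppose a diffeomorphism of $M$ is isotopic to the identity and preserves each component of $\Gamma$. It can be isotoped, still preserving $\Gamma$, to fix $\partial M$ pointwise, because twists in the annuli of $\partial M\setminus\Gamma$ with total zero are undone by sliding the components along themselves. It is then isotopic to the identity rel $\partial M$. We therefore regard dividing sets up to isotopy, keeping track of the names of their components.

\subsection{Bypasses}
An \emph{attaching arc} is an embedded arc $a\subset\partial M$, transverse to $\Gamma$, that meets $\Gamma$ at its endpoints and at one interior point. A \emph{bypass} along $a$ is half of an overtwisted disk, lying in $M$ and meeting $\partial M$ in its diameter $a$. An \emph{exterior bypass} is such a half-disk glued on from outside $M$; one can be attached along any attaching arc. We use the following standard facts from \cite[Section 3]{H1}, \cite{H4} and \cite{HKM}; see also \cite[Section 2]{HT}.

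\begin{enumerate}[(B1)]
\item \emph{Attachment.} A neighborhood of the union of $\partial M$ and a bypass along $a$ is a \emph{layer} $T^2\times I$ with convex boundary. Its contact structure depends only on $\Gamma$ and $a$, and is $I$-invariant away from a small disk around $a$. Removing the layer changes $\Gamma$ in this disk as in the middle of Figure~\ref{fig:moves}, for a suitable orientation of the picture. Attaching an exterior bypass adds a layer of the same kind and changes $\Gamma$ by the mirror-image move. Layers along disjoint arcs can be stacked in either order.
\item \emph{Sliding.} The existence of a bypass along $a$ depends only on the isotopy class of the contact structure and on the isotopy class of $a$ among attaching arcs.
\item \emph{Trivial bypasses.} Suppose $a$ lies in a disk meeting $\Gamma$ in two arcs, and the move does not change $\Gamma$ up to an isotopy supported in this disk. Then the layer is isotopic to an $I$-invariant one.
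\item \emph{Overtwisted disks.} A bypass and an exterior bypass along the same arc form an overtwisted disk.
\item \emph{Existence.} Let the structure be tight, and let $D$ be a meridian disk whose boundary is Legendrian and meets $\Gamma$ minimally, in at least four points. Then every neighborhood of $D$ contains a bypass along a subarc of $\partial D$. (A $C^0$-small isotopy rel boundary makes $D$ convex, and an outermost dividing arc gives the bypass.)
\end{enumerate}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.55cm,y=0.9cm,thick]
\begin{scope}
\foreach \i in {1,2,3,4}{\draw (\i,0)--(\i,1.6); \node[below] at (\i,0) {$\i$};}
\draw[red] (1,1.1)--(3,1.1); \node[left,red] at (1,1.1) {$a$};
\draw[blue] (2,0.5)--(4,0.5); \node[right,blue] at (4,0.5) {$b$};
\end{scope}
\begin{scope}[shift={(7,0)}]
\draw (1,1.6) to[out=-90,in=-90,looseness=1.6] (2,1.6);
\draw (2,0) to[out=90,in=90,looseness=1.6] (3,0);
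\draw (1,0) to[out=90,in=-90] (3,1.6);
\draw (4,0)--(4,1.6);
\node[below] at (2.5,0) {$e_1e_2$};
\end{scope}
\begin{scope}[shift={(14,0)}]
\draw (1,0)--(1,1.6);
\draw (3,1.6) to[out=-90,in=-90,looseness=1.6] (4,1.6);
\draw (2,0) to[out=90,in=90,looseness=1.6] (3,0);
\draw (4,0) to[out=90,in=-90] (2,1.6);
\node[below] at (2.5,0) {$e_3e_2$};
\end{scope}
\end{tikzpicture}
\caption{Left: four consecutive dividing curves and two attaching arcs. Middle: the effect of removing a bypass along $a$. Right: the effect of attaching an exterior bypass along $b$. In each picture the top is identified with the bottom.}
\label{fig:moves}
\end{figure}

\begin{definition}
An attaching arc, or a bypass along it, is \emph{centered} at a component $\alpha$ of $\Gamma$ if its middle intersection point lies on $\alpha$ and its endpoints do not.
\end{definition}

Such an arc crosses each of the two annuli next to $\alpha$ once. Hence, if $n\ge2$, all arcs centered at $\alpha$ are isotopic. If $n=1$, the two endpoints lie on the same curve and cannot pass each other, so the arcs centered at $\alpha$ agree up to isotopy and Dehn twists along $\alpha$.

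\subsection{Known results for two dividing curves}
Give the meridian slope $0$, so that $\Gamma$ has slope $-p/q$. A \emph{basic slice} is a tight, minimally twisting $T^2\times I$ whose boundary tori are convex, have two dividing curves each, and have slopes that are neighbors in the Farey graph. The following facts are from \cite[Section 4]{H1}; see also \cite{EH}. In all of them $n=1$.

\begin{enumerate}[(H1)]
\item There are two basic slices with given slopes, distinguished by a \emph{sign} defined by the relative Euler class. The basic slices are exactly the layers of centered bypasses, and the sign records which of the two outer dividing curves is the center. If a basic slice is a collar of the outer boundary of another one, then the two have the same sign.
\item In a tight solid torus with boundary slope $t<0$, boundary collars are minimally twisting, and the slopes of boundary-parallel convex tori are exactly the rationals in $[t,0)$. Each is realized by a torus with two dividing curves.
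\item For $(p,q)=(1,1)$ the tight structure is unique. It is the standard neighborhood of a Legendrian knot, and the two stabilizations of this knot cut off basic slices of both signs.
\item Let $(p,q)\ne(1,1)$. The shortest increasing Farey path from $-p/q$ to $-1$ first goes to $t_1=[r_0,\dots,r_{k-1},r_k+1]$, which is the largest neighbor of $-p/q$ in $(-p/q,0)$. Its edges fall into consecutive blocks of lengths
\[|r_k|-1,\quad |r_{k-1}|-2,\quad\dots,\quad|r_0|-2.\]
Stack one basic slice for each edge around the tight solid torus of slope $-1$, with the first edge outermost. Every choice of signs gives a tight structure, and every tight structure arises in this way. Two choices give isotopic structures if and only if they have the same number of positive signs in each block.
\end{enumerate}
In particular, $N(1,-p,q)=r$.

\section{Bypasses on a solid torus}\label{sec:bypass}
Throughout, $\Gamma$ has type $(n,-p,q)$. Two components are \emph{adjacent} if they bound a common annulus of $\partial M\setminus\Gamma$, and \emph{distant} if they are neither equal nor adjacent.

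\begin{definition}
For $\xi\in\TT(\Gamma)$, let $B(\xi)$ be the set of components of $\Gamma$ at which some bypass of $\xi$ is centered.
\end{definition}

\subsection{Removing a bypass}
Let $n\ge2$. The move along an arc centered at $\alpha$ merges $\alpha$ and its two neighbors into one curve. The result is a dividing set $\Gamma/\alpha$ of type $(n-1,-p,q)$, in which the components distant from $\alpha$ keep their names.

\begin{lemma}\label{lem:remove}
Let $n\ge2$.
\begin{enumerate}[(1)]
\item For each component $\alpha$, removing a bypass centered at $\alpha$ gives a well-defined bijection
\[\{\xi\in\TT(\Gamma):\alpha\in B(\xi)\}\longrightarrow\TT(\Gamma/\alpha),\qquad\xi\longmapsto\xi/\alpha.\]
\item Distinct elements of $B(\xi)$ are distant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be adjacent to $\alpha$. Take disjoint arcs $a$ and $b$ centered at $\alpha$ and $\beta$, and draw them as in Figure~\ref{fig:moves}, where $\alpha$ and $\beta$ are strands $2$ and $3$. Let $L$ be the layer of a bypass along $a$, and let $L'$ be the layer of an exterior bypass along $b$. We claim that $L\cup L'$ is isotopic to an $I$-invariant layer.

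Let $e_i$ be the tangle that joins strands $i$ and $i+1$ both at the top and at the bottom, and read products from top to bottom. The moves along $a$ and $b$ insert $e_1e_2$ and $e_3e_2$. Straightening a zigzag gives $e_2e_3e_2=e_2=e_2e_1e_2$, so
\[(e_1e_2)(e_3e_2)=e_1e_2,\qquad(e_3e_2)(e_1e_2)=e_3e_2.\]
Since the strands are closed curves, both products describe the result of making both moves. Thus each move is trivial, in the sense of (B3), once the other has been made. By (B1) we may stack $L$ and $L'$ in the opposite order. Both layers are then trivial, which proves the claim.

For $\eta\in\TT(\Gamma/\alpha)$, the claim gives $\eta\cup L\cup L'\cong\eta$. Hence $\eta\cup L$ is tight, and its isotopy class determines $\eta$. By (B1) and (B2), the tight structures of the form $\eta\cup L$ are exactly those with $\alpha\in B(\xi)$. This proves (1). If $\beta$ were also in $B(\eta\cup L)$, then $\eta\cup L\cup L'$ would be overtwisted by (B2) and (B4). This proves (2).
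\end{proof}

For $\alpha,\beta\in B(\xi)$, write $\alpha\sim\beta$ if $\alpha=\beta$, or if some representative of $\xi$ has disjoint bypasses centered at $\alpha$ and $\beta$.

\begin{lemma}\label{lem:lift}
Let $n\ge2$, let $\alpha\in B(\xi)$, and let $\beta$ be distant from $\alpha$. Then $\beta\in B(\xi/\alpha)$ if and only if $\beta\in B(\xi)$ and $\alpha\sim\beta$. If these conditions hold and $n\ge3$, then $(\xi/\alpha)/\beta=(\xi/\beta)/\alpha$.
\end{lemma}

\begin{proof}
If the two bypasses are disjoint, then each survives the removal of the other, and the order of removal does not matter.

Conversely, suppose $\xi/\alpha$ has a bypass along an arc $b$ centered at $\beta$. The layer that restores $\xi$ is $I$-invariant outside a disk $U$ that misses $\beta$. Some arc centered at $\beta$ misses $U$, and so do its images under Dehn twists supported near $\beta$. One of these is isotopic to $b$, so by (B2) we may assume that $b$ misses $U$. By (B1), the two bypasses are then disjoint in $\xi$.
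\end{proof}

\subsection{Making bypasses disjoint}
The next proposition is the main step.

\begin{prop}\label{prop:disjoint}
If $n\ge2$, then $B(\xi)$ is nonempty, and $\alpha\sim\beta$ for all $\alpha,\beta\in B(\xi)$.
\end{prop}

\begin{proof}
We induct on $n$, and first show that $\sim$ is transitive. Suppose $\beta\sim\alpha\sim\gamma$ with $\alpha,\beta,\gamma$ distinct. They are pairwise distant by Lemma~\ref{lem:remove}, so $n\ge3$. By Lemma~\ref{lem:lift}, both $\beta$ and $\gamma$ lie in $B(\xi/\alpha)$, and by induction they are related there. Hence
\[\gamma\in B\big((\xi/\alpha)/\beta\big)=B\big((\xi/\beta)/\alpha\big).\]
Lemma~\ref{lem:lift}, applied to $\xi/\beta$, gives $\gamma\in B(\xi/\beta)$. Applied to $\xi$, it then gives $\beta\sim\gamma$. So $\sim$ is an equivalence relation.

It remains to show that there is exactly one class. Fix a representative of $\xi$ with two disjoint Legendrian meridians $\mu$ and $\mu'$, each meeting $\Gamma$ minimally, in $2np\ge4$ points. Every attaching arc contained in $\mu$ or $\mu'$ is centered at some component. Let $D$ be any smooth meridian disk with boundary $\mu$, and consider the centered bypasses disjoint from $D$.
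\begin{itemize}
\item There is at least one: apply (B5) to a disk with boundary $\mu'$ that misses $D$.
\item Any two of them have equivalent centers: (B5) gives a third bypass, so close to $D$ that it misses both.
\end{itemize}
Thus $D$ determines an equivalence class $c(D)\subset B(\xi)$. A bypass that misses $D$ also misses all nearby disks, so $c(D)$ is locally constant in $D$. Any two disks with boundary $\mu$ are isotopic rel boundary, because $M$ is irreducible. Therefore $c(D)$ does not depend on $D$.

Finally, by (B2), each $\alpha\in B(\xi)$ is the center of a bypass along a subarc of $\mu'$. A disk with boundary $\mu$ can be pushed off this half-disk, so $\alpha\in c(D)$.
\end{proof}

Together with Lemma~\ref{lem:lift}, this gives the following.

\begin{corollary}\label{cor:same}
Let $n\ge2$, let $\alpha\in B(\xi)$, and let $\beta$ be distant from $\alpha$. Then $\beta\in B(\xi)$ if and only if $\beta\in B(\xi/\alpha)$. If so, and if $n\ge3$, then $(\xi/\alpha)/\beta=(\xi/\beta)/\alpha$.\qed
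\end{corollary}

\subsection{The last bypass}

\begin{lemma}\label{lem:base}
Let $n=1$. Then $B(\xi)$ is never empty, and each component of $\Gamma$ belongs to $B(\xi)$ for exactly $s$ of the $r$ elements $\xi\in\TT(\Gamma)$.
\end{lemma}

\begin{proof}
For $(p,q)=(1,1)$ this follows from (H1) and (H3). Otherwise, let $\epsilon$ be the sign that corresponds to a component $\alpha$ under (H1). We claim that $\alpha\in B(\xi)$ if and only if the first block of $\xi$ contains a slice of sign $\epsilon$.

If it does, then by (H4) we may take that slice to be outermost, and $\alpha\in B(\xi)$ by (H1). Conversely, a bypass centered at $\alpha$ cuts off a basic slice of sign $\epsilon$. Its inner slope is a neighbor of $-p/q$ in $(-p/q,0)$ by (H2), and so is at most $t_1$. Applying (H2) to the remaining solid torus, we enlarge this slice to a basic slice with inner slope $t_1$, which has sign $\epsilon$ by (H1). Decomposing what is left by (H3) or (H4) presents $\xi$ with outermost sign $\epsilon$. This proves the claim.

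The first block has $|r_k|-1\ge1$ slices, so $B(\xi)\ne\emptyset$. The number of slices of sign $\epsilon$ in this block has $|r_k|$ possible values, and the claim excludes only the value $0$. The other blocks are unrestricted, which leaves $(|r_k|-1)\prod_{i<k}(|r_i|-1)=s$ structures.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}
Mark $2n$ points on a circle, and label the $2n$ intervals between them by the components of $\Gamma$ in cyclic order. A \emph{chord diagram} for $\Gamma$ is a noncrossing perfect matching of the marked points. There are $C_n$ of them. A component is a \emph{leaf} of a diagram $\delta$ if the endpoints of its interval are matched. When $n=1$, both components are leaves of the only diagram.

When $n\ge2$, every diagram has at least two leaves, and distinct leaves are distant. Deleting the chord at a leaf $\alpha$ merges three intervals and gives a diagram $\delta/\alpha$ for $\Gamma/\alpha$. The diagram $\delta$ is recovered from $\alpha$ and $\delta/\alpha$, and a component distant from $\alpha$ is a leaf of $\delta$ if and only if it is a leaf of $\delta/\alpha$.

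\begin{lemma}\label{lem:diagram}
One can assign a chord diagram $\delta(\xi)$ to every tight structure $\xi$ so that:
\begin{enumerate}[(1)]
\item each $\alpha\in B(\xi)$ is a leaf of $\delta(\xi)$, and $\delta(\xi)/\alpha=\delta(\xi/\alpha)$ if $n\ge2$;
\item at most one leaf of $\delta(\xi)$ lies outside $B(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$ there is only one diagram, and (2) holds by Lemma~\ref{lem:base}. Let $n\ge2$ and induct. The set $B(\xi)$ is nonempty by Proposition~\ref{prop:disjoint}. For $\alpha\in B(\xi)$, let $\delta_\alpha$ be the diagram with leaf $\alpha$ such that $\delta_\alpha/\alpha=\delta(\xi/\alpha)$.

Let $\beta$ be another element of $B(\xi)$. By Corollary~\ref{cor:same}, $\beta\in B(\xi/\alpha)$, so $\beta$ is a leaf of $\delta(\xi/\alpha)$ and hence of $\delta_\alpha$. Likewise $\alpha$ is a leaf of $\delta_\beta$. If $n=2$, these two leaves account for all the chords. If $n\ge3$, deleting both from $\delta_\alpha$ and from $\delta_\beta$ leaves the same diagram, because $(\xi/\alpha)/\beta=(\xi/\beta)/\alpha$. In either case $\delta_\alpha=\delta_\beta$. This common diagram is $\delta(\xi)$, and it satisfies (1).

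For (2), fix $\alpha\in B(\xi)$. A leaf of $\delta(\xi)$ outside $B(\xi)$ is distant from $\alpha$. By Corollary~\ref{cor:same}, it is a leaf of $\delta(\xi/\alpha)$ outside $B(\xi/\alpha)$. By induction there is at most one such leaf.
\end{proof}

For a chord diagram $\delta$, let $\TT_\delta=\{\xi\in\TT(\Gamma):\delta(\xi)=\delta\}$.

\begin{prop}\label{prop:count}
Let $\delta$ have $n$ chords, and let $\beta$ be a leaf of $\delta$. Then $|\TT_\delta|=(r-s)n+s$, and exactly $r-s$ elements of $\TT_\delta$ satisfy $\beta\notin B(\xi)$.
\end{prop}

\begin{proof}
The case $n=1$ is Lemma~\ref{lem:base}. Let $n\ge2$ and induct. For every leaf $\alpha$ of $\delta$, Lemmas~\ref{lem:remove} and~\ref{lem:diagram} give a bijection
\begin{equation}\label{eq:bijection}
\{\xi\in\TT_\delta:\alpha\in B(\xi)\}\longrightarrow\TT_{\delta/\alpha},\qquad\xi\longmapsto\xi/\alpha.
\end{equation}
Taking $\alpha=\beta$, we see that $(r-s)(n-1)+s$ elements of $\TT_\delta$ satisfy $\beta\in B(\xi)$.

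Now choose a leaf $\alpha\ne\beta$. If $\xi\in\TT_\delta$ and $\beta\notin B(\xi)$, then $\alpha\in B(\xi)$ by Lemma~\ref{lem:diagram}(2). By Corollary~\ref{cor:same}, the bijection \eqref{eq:bijection} matches these $\xi$ with the $\eta\in\TT_{\delta/\alpha}$ such that $\beta\notin B(\eta)$. Since $\beta$ is a leaf of $\delta/\alpha$, there are $r-s$ of them. Adding the two counts gives $|\TT_\delta|=(r-s)n+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\TT(\Gamma)$ is the disjoint union of the $C_n$ sets $\TT_\delta$. By Proposition~\ref{prop:count}, each of them has $(r-s)n+s$ elements.
\end{proof}

\end{document}
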